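\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\langle#1|}

\begin{document}
\title{On the entanglement needed for near-optimal one-shot communication over quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anshu, Jain and Warsi gave near-optimal one-shot bounds for entanglement assisted communication over quantum networks, and asked whether the registers in such bounds can have bounded dimension. We answer the question for each of their networks and determine how much entanglement is needed. For the point to point and multiple access channels, a converse with input-sized registers is achieved with error $\eps+\delta$ using $(1+\gamma)\log|A|+O(\log\frac1\delta)$ ebits per sender. The best earlier protocol used of order $\delta^{-2}\log|A|$ ebits. For one sender the rate lost is $2\log\log\frac1\gamma+O(\log\frac1\delta)$ bits, and we prove that the first term is optimal, including its coefficient. For the channel with state and the broadcast channel the answer is negative. Even when the channel is classical, the one-shot rates cannot be computed to within any constant factor, and no computable amount of entanglement is near-optimal.
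\end{abstract}

\section{Introduction}

A one-shot coding theorem is near-optimal if it pairs a converse at error $\eps$ with a code of error close to $\eps$, at rates that differ by an amount independent of the channel. Anshu, Jain and Warsi \cite{AJW} proved such theorems for entanglement assisted communication over the point to point channel, the channel with state, the broadcast channel and the multiple access channel. Two resources remain uncontrolled in their results.
\begin{itemize}
\item \textbf{Auxiliary registers:} Apart from the point to point case, the matching bounds are optimizations over registers of unlimited dimension. Finding bounds with bounded registers is posed as an open problem in the conclusion of \cite{AJW}.
\item \textbf{Shared entanglement:} The codes use position-based decoding \cite{AJW17}, which requires one copy of an entangled state for every message.
\end{itemize}

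On the first point, the quantum multiple access channel has received the most attention. Qi, Wang and Wilde \cite{QWW} reduced its achievability to a composite hypothesis test. Sen \cite{Sen} constructed a simultaneous decoder from separate tests, with error of order $\sqrt\eps$ for two senders, and Wilde \cite{Wilde} has simplified that construction. Kubo and Nagaoka \cite{KN} obtained matching bounds for classical inputs. On the second point, the best result known to us is due to Anshu and Jain \cite[Appendix E.1]{AJ}. Their near-optimal code has additional error $\delta$ and uses of order $\delta^{-2}\log|A|$ qubits of an embezzling state \cite{vDH}, together with $4\log|A|$ shared random bits. They ask whether the entanglement can be reduced further. The code of \cite{DTW} uses $\log|A|$ ebits but is not known to be near-optimal.

Our results are the following.
\begin{itemize}
\item \textbf{Multiple access channel:} For any number of senders, a converse with registers of the same size as the inputs (Theorem \ref{t:conv}) is achieved with error $\eps+\delta$. Sender $i$ uses $(1+\gamma)\log|A_i|+O(\log\frac1\delta)$ ebits and no shared randomness (Theorem \ref{t:ach}). In comparison, \cite[Theorems 7 and 10]{AJW} have unbounded registers and error $4(\eps_1+\eps_2+2\delta)$. The converse is a simple extension of \cite{MW,KN}. The new part is the code.

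\item \textbf{Point to point channel:} The worst-case loss in rate at this amount of entanglement is $2\log\log\frac1\gamma$, up to terms depending only on the errors (Theorems \ref{t:ach} and \ref{t:low}). Thus $(1+\gamma)\log|A|$ ebits are near-optimal for each fixed $\gamma>0$, whereas $(1+o(1))\log|A|$ ebits are not. EPR pairs are not near-optimal in any quantity.

\item \textbf{Channel with state:} No algorithm separates channels that carry $r$ bits perfectly from channels over which nothing does noticeably better than guessing (Theorem \ref{t:state}).

\item \textbf{Broadcast channel:} With two receivers, no algorithm approximates the one-shot rate region within any constant factor, even if the error may grow from $0$ to nearly $1$ (Theorem \ref{t:bc}). This is special to the one-shot setting, since time sharing gives a factor $2$ asymptotically. It follows that the registers in \cite[Theorems 3--6]{AJW} admit no computable bound.
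\end{itemize}

Several ideas come from earlier work. Encoding by random unitaries on eigenspaces appears in \cite{HDW,DTW}. Our auxiliary state is a binned embezzling state, as suggested by \cite{AJ}, but nothing is embezzled from it. The channels of Theorem \ref{t:low} combine entanglement spread \cite{BDHSW} with random unitaries announced to the receiver \cite{BDSS}. The negative results rest on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. Games were used to obtain undecidability for entangled senders in \cite{LALS}, and a restricted zero-error capacity is shown undecidable in \cite{BMZ}. Yao and Jafar \cite{YJ} showed that entanglement helps classical channels with causal state information.

\section{Preliminaries}

All registers are finite dimensional, $|A|$ is the dimension of $A$, and $\log$ has base $2$. We write $\pi_A=\id_A/|A|$, and $\Phi$ denotes a maximally entangled state. The norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ are Schatten norms, and $X_+$ is the positive part of $X$. For $\rho\succeq0$ on $A$ and $X\succeq0$ on $AB$, the operator $\Tr_A[\rho X]$ is positive semi-definite and is monotone in both $\rho$ and $X$. A classical channel is regarded as a quantum channel that measures its input. The value of a two-player game is the supremum of the winning probability over finite dimensional entangled strategies.

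The proofs rely on the facts below.

\begin{fact}[\cite{Cheng}]\label{f:pgm}
For states $\rho_1,\dots,\rho_M$ and operators $0\preceq\Omega_m\preceq\id$, the pretty good measurement has average error at most
$\frac1M\sum_m\big(\Tr(\id-\Omega_m)\rho_m+\sum_{m'\ne m}\Tr\,\Omega_m\rho_{m'}\big)$.
\end{fact}

\begin{fact}[Pinching, \cite{Hay}]\label{f:pinch}
If projectors $\Pi_1,\dots,\Pi_n$ sum to $\id$ and $X\succeq0$, then $X\preceq n\sum_j\Pi_jX\Pi_j$.
\end{fact}

\begin{fact}[Collision bound]\label{f:coll}
If a measurement identifies one of $M$ equiprobable states $\rho_m$ with probability $P$, then for every $\sigma\succ0$,
$$MP^2\le\Tr\sigma\cdot\frac1M\sum_m\|\sigma^{-1/4}\rho_m\sigma^{-1/4}\|_2^2 .$$
\end{fact}
\begin{proof}
Write $\Tr D_m\rho_m=\Tr[\sigma^{1/4}D_m\sigma^{1/4}\cdot\sigma^{-1/4}\rho_m\sigma^{-1/4}]$. Apply Cauchy--Schwarz, noting that $\sum_m\|\sigma^{1/4}D_m\sigma^{1/4}\|_2^2\le\sum_m\Tr\,\sigma D_m=\Tr\sigma$.
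\end{proof}

\begin{fact}[Hilbert's inequality, {\cite[Chapter IX]{HLP}}]\label{f:hilb}
The matrix $\big(\frac1{i+j+1}\big)_{i,j\ge0}$ has operator norm $\pi$.
\end{fact}

\begin{fact}[Leftover hashing, \cite{Renner,KRS}]\label{f:hash}
Let $0\preceq\sigma_z\preceq\tau$ for all $z$ in a finite set, and let $\sigma=\sum_z\sigma_z$. For a uniformly random function $f$ from this set to $[d]$,
$$\E_f\sum_{j\in[d]}\Big\|\sum_{z:f(z)=j}\sigma_z-\frac\sigma d\Big\|_1\le\sqrt{d\,\Tr\tau\,\Tr\sigma}.$$
The least possible $\Tr\tau$ is the guessing probability $\max_{\{D_z\}}\sum_z\Tr D_z\sigma_z$.
\end{fact}

\begin{fact}[{\cite[Section 12]{JNVWY}}]\label{f:mip}
An algorithm maps each Turing machine to a game with rational question distribution, as follows. If the machine does not halt, the value is at most $\frac12$. If it halts, there is a perfect finite dimensional strategy that is projective, consistent and commuting. That is, each of its measurements gives equal outcomes on the two halves of the state, and the two measurements for any possible question pair commute as operators on one half.
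\end{fact}

\begin{fact}[\cite{DSV}]\label{f:rep}
In a projection game, the questions and one player's answer determine the only winning answer of the other player. For each $e>0$ there is $c<1$ such that the $n$-fold repetition of any projection game of value at most $1-e$ has value $O(c^n)$, uniformly in the game.
\end{fact}

\section{Networks with bounded entanglement}

\subsection{Multiple access channel}

There are $k$ senders and one receiver, connected by a channel $\cN_{A_1\dots A_k\to C}$. The point to point channel is the case $k=1$.

\begin{definition}
An entanglement assisted code with rates $R_i=\log M_i$ consists of
\begin{itemize}
\item For each $i$, a pure state shared by sender $i$ and the receiver. The logarithm of its Schmidt rank is the number of ebits used.
\item For each $i$, an encoding operation that maps a message in $[M_i]$ and the sender's share to $A_i$.
\item A decoding measurement on $C$ and the receiver's shares.
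\end{itemize}
The error is the probability that some message is decoded incorrectly, for independent uniform messages.
\end{definition}

Converses for this error also hold for the worst-case error. In the other direction, a random cyclic shift of each message, shared with the receiver, makes the two errors equal.

Let $A_i'$ be a copy of $A_i$. For pure states $\psi^i_{A_iA_i'}$, put $\rho_i=\psi^i_{A_i'}$ and $\omega=\cN(\bigotimes_i\psi^i)$. For $S\subseteq[k]$, put $\rho_S=\bigotimes_{i\in S}\rho_i$ and $R_S=\sum_{i\in S}R_i$. Let $\cR^\eps(\cN)$ be the set of tuples $R$ for which there are such states and an operator $0\preceq\Lambda\preceq\id$ on $A_1'\dots A_k'C$ with
\begin{equation}\label{e:reg}
\Tr\Lambda\omega\ge1-\eps,\qquad\Tr_{A'_S}[\rho_S\Lambda]\preceq2^{-R_S}\,\id\quad\text{for all nonempty }S\subseteq[k].
\end{equation}
For $k=1$ this is the bound of Matthews and Wehner \cite{MW}, which is \cite[Theorem 1]{AJW}.

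\begin{theorem}\label{t:conv}
The rates of every entanglement assisted code with error at most $\eps$ lie in $\cR^\eps(\cN)$.
\end{theorem}
\begin{proof}
Let $\phi^i$ be the state of the message register $X_i$, the receiver's share $F_i$ and the input $A_i$ after encoding. Purify it with a sufficiently large register $G_i$. Let $\psi^i$ purify $\phi^i_{A_i}$, and choose an isometry $V_i:A_i'\to X_iF_iG_i$ that maps $\psi^i$ to $\phi^i$. If $\{D_m\}$ is the decoder, set
$$D=\sum_m\ketbra m\otimes D_m\otimes\id_G,\qquad\Lambda=V^\dagger DV,\qquad V=\textstyle\bigotimes_iV_i .$$
Then $\Tr\Lambda\omega$ is the success probability. Encoding does not change the marginal on $X_iF_i$, so $\phi^i_{X_iF_i}=\pi_{X_i}\otimes\phi^i_{F_i}$. Therefore
$$\Tr_{A'_S}[\rho_S\Lambda]=2^{-R_S}\,V_{S^c}^\dagger\Big(\sum_{m_{S^c}}\ketbra{m_{S^c}}\otimes\Tr_{F_S}\Big[\phi_{F_S}\sum_{m_S}D_m\Big]\otimes\id\Big)V_{S^c}\preceq2^{-R_S}\,\id.\qedhere$$
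\end{proof}

The main achievability result matches this region.

\begin{theorem}\label{t:ach}
Let $\eps\in[0,1)$, $\delta\in(0,1)$ and $\gamma\in(0,1]$. Put $n=2+\lceil\log\frac1\gamma\rceil$ and
$$\Delta=(k+1)\log n+2\log k+4\log\frac{12}\delta .$$
For every $R\in\cR^\eps(\cN)$ there is a code with $M_i=\lceil2^{R_i-\Delta}\rceil$ and error at most $\eps+\delta$, in which the state of sender $i$ has Schmidt rank at most $288\,k^2\delta^{-2}|A_i|^{1+\gamma}$.
\end{theorem}

The following lemma replaces the many copies used in position-based decoding by one copy and a small auxiliary state.

\begin{lemma}\label{l:twirl}
Let $\rho\succ0$ be a state on $A'$ whose largest and smallest eigenvalues have ratio $\kappa$, and let $\eta\in(0,1]$. There are a state $\tilde\rho\succ0$ on $A'$ and a state $\nu$ on a register $J$ with $|J|\le8\kappa/\eta$ such that the following hold.
\begin{enumerate}
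\item We have $\tilde\rho\preceq2\rho$, and every purification of $\rho$ is within trace distance $\eta$ of a purification of $\tilde\rho$.
\item Let $\cT$ be the Haar average over conjugations by the unitaries on $A'J$ that commute with $\tilde\rho\otimes\nu$. There is $Z\succeq0$ on $A'J$ with $\Tr Z(\tilde\rho\otimes\nu)\le4$ such that, for every $X\succeq0$ on $A'$ and any further registers,
$$\cT(X\otimes\id_J)\preceq Z\otimes\Tr_{A'}[\tilde\rho X].$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=1+\eta$. Round each eigenvalue of $\rho$ down to an integer power of $q$, and normalize to obtain $\tilde\rho\preceq q\rho$. The rounding moves a purifying vector by at most $1-q^{-1/2}\le\eta$ in norm. The trace distance of two pure states is the distance from one vector to the line through the other, so the first claim follows.

The rounded exponents lie among $L=\lceil\log_q\kappa\rceil+1$ consecutive integers. For $l=0,\dots,L-1$, give $\nu$ an eigenvalue proportional to $q^{-l}$ with multiplicity $\lceil q^l\rceil$. Since $1\le\lceil q^l\rceil q^{-l}\le2$, each eigenspace of $\nu$ has weight at most $2/L$. Moreover $|J|\le2q^L/\eta\le8\kappa/\eta$.

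The state $\tilde\rho\otimes\nu$ has at most $2L-1$ distinct eigenvalues $\lambda$. Let $P_\lambda$ be its eigenprojectors, and let $\Pi_\alpha$ be those of $\tilde\rho$. The multiplicity of $\lambda/\alpha$ in $\nu$ is at most $2\alpha/(L\lambda)$. Hence
$$\Tr_{A'J}[P_\lambda(X\otimes\id_J)]\preceq\sum_\alpha\frac{2\alpha}{L\lambda}\Tr_{A'}[\Pi_\alpha X]=\frac2{L\lambda}\Tr_{A'}[\tilde\rho X].$$
By Schur's lemma, $\cT(Y)=\sum_\lambda\frac{P_\lambda}{\Tr P_\lambda}\otimes\Tr_{A'J}[P_\lambda Y]$. So we may take $Z=\sum_\lambda\frac{2P_\lambda}{L\lambda\Tr P_\lambda}$, for which $\Tr Z(\tilde\rho\otimes\nu)\le2(2L-1)/L\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ach}]
Take $\psi^i$ and $\Lambda$ as in \eqref{e:reg}, and put $\xi=\delta/6$.

\medskip\noindent\textbf{Choice of input:} Let $K_i=\gamma\log|A_i|$. Divide the eigenvalues $\lambda$ of $\rho_i$ into $n$ classes, according to which of the intervals
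$$[0,\xi/k],\qquad(\xi/k,\,2^{K_i}],\qquad(2^{2^{j-1}K_i},\,2^{2^jK_i}]\quad(1\le j\le n-2)$$
contains $\lambda|A_i|$. The first class has weight at most $\xi/k$. For every other class,
\begin{equation}\label{e:size}
(\text{number of eigenvalues})\times(\text{ratio of the extreme eigenvalues})\le k|A_i|^{1+\gamma}/\xi .
\end{equation}
For the second class this is immediate. The class with index $j$ has at most $|A_i|2^{-2^{j-1}K_i}$ eigenvalues, and their ratio is at most $2^{2^{j-1}K_i}$.

For a tuple $b$ of classes, one per sender, let $\Pi_b$ be the product of the corresponding spectral projectors. Write $\Pi_b\omega\Pi_b=p_b\omega_b$ with $\omega_b$ normalized. Let $\Omega_b$ project onto the eigenvalues of $\Pi_b\Lambda\Pi_b$ that exceed $\xi^2/n^k$, and let $\Omega=\sum_b\Omega_b$. Fact \ref{f:pinch} gives $(\id-\Omega)\Lambda(\id-\Omega)\preceq\xi^2\id$. The triangle inequality for $\|\Lambda^{1/2}\omega^{1/2}\|_2$ then yields $\sqrt{1-\eps}\le\sqrt{\Tr\Omega\omega}+\xi$, so
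$$\sum_bp_b\Tr\Omega_b\omega_b=\Tr\Omega\omega\ge1-\eps-2\xi .$$
Discard the tuples in which some sender has the first class, or a class of weight below $\xi/(kn)$. Their total weight is at most $2\xi$. Thus some remaining tuple $b$, now fixed, has $\Tr\Omega_b\omega_b\ge1-\eps-4\xi$.

Let $\rho_{i,b}\preceq(kn/\xi)\rho_i$ be the normalized restriction of $\rho_i$ to its class, and restrict $A_i'$ to that class. Apply Lemma \ref{l:twirl} to $\rho_{i,b}$ with $\eta=\xi/k$. This gives $\tilde\rho_i,\nu_i,Z_i,\cT_i$ and a nearby purification $\tilde\psi^i$. Put $\tilde\omega=\cN(\bigotimes_i\tilde\psi^i)$. Since $\Omega_b\preceq(n^k/\xi^2)\Pi_b\Lambda\Pi_b$, we obtain from \eqref{e:reg}
\begin{equation}\label{e:newtest}
\Tr\Omega_b\tilde\omega\ge1-\eps-5\xi,\qquad\Tr_{A'_S}[\tilde\rho_S\Omega_b]\preceq\frac{n^k}{\xi^2}\Big(\frac{2kn}\xi\Big)^{|S|}2^{-R_S}\,\id .
\end{equation}

\medskip\noindent\textbf{Encoding:} Sender $i$ and the receiver share $\tilde\psi^i$ and a purification of $\nu_i$, with the receiver holding $A_i'J_i$. By \eqref{e:size}, the Schmidt rank is at most $8k^2\xi^{-2}|A_i|^{1+\gamma}$, as claimed. For each message $m_i$, independently draw a Haar random unitary $U_i(m_i)$ commuting with $\tilde\rho_i\otimes\nu_i$. The sender applies its transpose in the Schmidt basis, which has the same effect as $U_i(m_i)$ on the receiver's side. She then transmits $A_i$. With $U(m)=\bigotimes_iU_i(m_i)$ and $\nu=\bigotimes_i\nu_i$, the receiver holds $\rho_m=U(m)(\tilde\omega\otimes\nu)U(m)^\dagger$.

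\medskip\noindent\textbf{Decoding and error analysis:} The receiver performs the pretty good measurement. We use Fact \ref{f:pgm} with the tests $\Omega(m)=U(m)(\Omega_b\otimes\id_J)U(m)^\dagger$. Its first term is at most $\eps+5\xi$. Suppose that $m$ and $m'$ differ exactly on $S$. Applying Lemma \ref{l:twirl} once for each $i\in S$,
$$\E\,\Tr\,\Omega(m)\rho_{m'}=\Tr\Big[\Big(\bigotimes_{i\in S}\cT_i\Big)(\Omega_b\otimes\id_J)\,(\tilde\omega\otimes\nu)\Big]\le\big\|\Tr_{A'_S}[\tilde\rho_S\Omega_b]\big\|_\infty\prod_{i\in S}\Tr Z_i(\tilde\rho_i\otimes\nu_i).$$
Here we used that the marginal of $\tilde\omega$ on $A'_S$ is the product $\tilde\rho_S$. For each $m$ there are at most $2^{R_S-|S|\Delta}$ such $m'$. Put $x=\frac{8kn}{\xi}2^{-\Delta}=\frac{\xi^3}{2kn^k}$. By \eqref{e:newtest}, the second term in Fact \ref{f:pgm} has expectation at most
$$\frac{n^k}{\xi^2}\big((1+x)^k-1\big)\le\frac{n^k}{\xi^2}\cdot2kx=\xi .$$
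Some fixed choice of the unitaries therefore has error at most $\eps+6\xi=\eps+\delta$.
\end{proof}

\subsection{Point to point quantum channel}

Alice sends to Bob. Over the identity channel she needs $\log|A|-O(1)$ ebits to approach the rate $2\log|A|$, because of the dimension of Bob's registers. We now show that the dependence on $\gamma$ in Theorem \ref{t:ach} is also necessary.

\begin{theorem}\label{t:low}
In each case below there are a channel $\cN$ and a rate $R^*\in\cR^0(\cN)$ with the stated property. Here $R$ and $P$ are the rate and success probability of a code.
\begin{enumerate}
\item For integers $T\ge3$ and $h\ge4$: $\log|A|=\Theta(hT\log T)$, and every code of Schmidt rank at most $|A|^{1+1/(2T)}$ has
$$R\le R^*-2\log\ln T+2\log\tfrac1P+9 .$$
\item For an integer $N\ge2$: $\log|A|=\Theta(N\log N)$, and every code using a maximally entangled state, of any dimension, has
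$$R\le R^*-\log N+2\log\tfrac1P+6 .$$
\end{enumerate}
\end{theorem}

The bounds also hold with free shared randomness, since $P$ is linear under mixing of codes. Theorem \ref{t:ach} with $\gamma=1$ achieves $R^*-O(\log\frac1\delta)$ with error $\delta$, so these are gaps between actual codes.

\medskip\noindent\textbf{The channel:} Fix integers $q\ge4$, $L\ge1$ and $n_0,\dots,n_L\ge1$. Take $N=\sum_sn_s$ labels $\ell$, of which $n_s$ have depth $s_\ell=s$. Put
$$|A_\ell|=q^{L-s_\ell},\qquad|B_\ell|=q^{s_\ell},\qquad A=\textstyle\bigoplus_\ell A_\ell,\qquad B=\bigoplus_\ell B_\ell .$$
Let $|E|=q^L$, and for each $\ell$ identify $E$ with $A_\ell\otimes\bar B_\ell$, where $\bar B_\ell$ is a copy of $B_\ell$. The channel draws independent uniform Weyl operators $W_\ell$ on $E$. It applies the isometry from $A$ to $EB$ given by
$$\ket v\mapsto(W_\ell\otimes\id)\,\ket v_{A_\ell}\ket\Phi_{\bar B_\ell B_\ell},\qquad\ket v\in A_\ell .$$
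It discards $E$, and outputs $B$ and the classical description of all the $W_\ell$.

We claim that $R^*=2\log N$ lies in $\cR^0(\cN)$. Take $\ket\psi=N^{-1/2}\sum_\ell\ket\Phi_{A_\ell A'_\ell}$, so that $\rho=\frac1N\bigoplus_\ell\pi_{A'_\ell}$. Given the $W_\ell$, the state on $EA'B$ is $(\id\otimes U)\ket\Phi_{EE'}$. Here $U=N^{-1/2}\sum_\ell\iota_\ell W_\ell^{\mathsf T}$ is an isometry, and $\iota_\ell$ identifies $E'$ with $A'_\ell B_\ell$. The projector $\Lambda=UU^\dagger$ accepts with certainty, and
$$\Tr_{A'}[\rho\Lambda]=\bigoplus_\ell\frac{1}{N^2|A_\ell|}\Tr_{A'_\ell}\,\id_{A'_\ell B_\ell}=\frac{\id_B}{N^2}.$$

To approach this rate, Alice must keep the labels in superposition. What remains in her laboratory must then look the same for different labels. The next lemma expresses this as a condition on the spectrum of the shared state.

\begin{lemma}\label{l:spread}
Consider a code for this channel with $M$ messages and success probability $P$. Let $\theta$ be Bob's marginal of the shared state. For $t\in\mathbb Z$, let $\Pi_t$ project onto the eigenvalues of $\theta$ in $(q^{t-L-1},q^{t-L}]$. Put $\mu_t=\Tr\theta\Pi_t$ and $S_u=\sum_sn_s\sqrt{\mu_{s-u}}$. Then
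$$MP^2\le6N+12\sum_{u\ge0}S_u^2+\frac{16N^2}{\sqrt q}.$$
\end{lemma}
\begin{proof}
We work in the Schmidt basis, on the support of $\theta$. For a message $m$, dilate the encoder to an isometry $K=\bigoplus_\ell K_\ell$ into $A\otimes G$, where Alice keeps $G$. Call $c=(\ell,t)$ a cell if $\mu_t>0$. Define
$$p_m(c)=\Tr K_\ell\theta\Pi_tK_\ell^\dagger,\qquad p(c)=\frac1M\sum_mp_m(c),\qquad v_c=\frac{\mu_t}{p(c)+\mu_t/N}.$$
Then $\sum_cp_m(c)=1$, $v_c\le N$ and $v_c\,p(c)\le\mu_t$. The operator
$$\sigma=\bigoplus_\ell\pi_{B_\ell}\otimes\sum_t\frac{\theta\Pi_t}{v_{(\ell,t)}}$$
has trace $\sum_c(p(c)+\mu_t/N)=2$. We use it in Fact \ref{f:coll}.

\medskip\noindent\textbf{Averaging over the channel:} Fix $m$ and the $W_\ell$. View the global pure state as a matrix $X$ from Bob's registers to $EG$. Its block on $B_\ell$ is $|B_\ell|^{-1/2}W_\ell(K_\ell\theta^{1/2}\otimes\id)$, and Bob's state is $\rho_m=(X^\dagger X)^{\mathsf T}$. As $\sigma$ is diagonal,
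$$\|\sigma^{-1/4}\rho_m\sigma^{-1/4}\|_2^2=\|X\sigma^{-1/2}X^\dagger\|_2^2=\Big\|\sum_\ell W_\ell Y_\ell W_\ell^\dagger\Big\|_2^2,$$
where $Y_\ell=|B_\ell|^{-1/2}K_\ell H_\ell K_\ell^\dagger\otimes\id_{\bar B_\ell}$ and $H_\ell=\sum_t\sqrt{v_{(\ell,t)}}\,\theta^{1/2}\Pi_t$. The $W_\ell$ are independent, and $\E\,W_\ell YW_\ell^\dagger=\pi_E\otimes\Tr_EY$. So the expectation of this quantity is at most $\sum_\ell\|Y_\ell\|_2^2+\|\Gamma\|_2^2$, where
$$\Gamma=\sum_c\sqrt{v_c}\,h_c,\qquad h_c=|A_\ell|^{-1/2}\,\Tr_{A_\ell}[K_\ell\theta^{1/2}\Pi_tK_\ell^\dagger]\succeq0 .$$
Since $K_\ell$ is a contraction, $\|Y_\ell\|_2^2\le\Tr K_\ell H_\ell^2K_\ell^\dagger$. Hence $\sum_\ell\|Y_\ell\|_2^2\le\sum_cv_cp_m(c)\le N$.

\medskip\noindent\textbf{Separating the scales:} Put $u(c)=s_\ell-t$. For a cell with $u(c)=u$ we have
\begin{equation}\label{e:three}
\|h_c\|_2^2\le p_m(c),\qquad\|h_c\|_\infty\le q^{-u/2},\qquad\Tr h_c\le q^{(u+1)/2}p_m(c).
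\end{equation}
The first bound uses $\|\Tr_{A_\ell}Y\|_2^2\le|A_\ell|\,\|Y\|_2^2$. The second uses $K_\ell\theta^{1/2}\Pi_tK_\ell^\dagger\preceq q^{(t-L)/2}\id$. The third uses $\theta^{1/2}\Pi_t\preceq q^{(L-t+1)/2}\theta\Pi_t$.

Let $\Gamma_u$ be the part of $\Gamma$ coming from cells with $u(c)=u$, and let $w_u$ be the sum of $p_m(c)$ over these cells. There is at most one such cell for each label. So \eqref{e:three} gives
$$\|\Gamma_u\|_\infty\le N^{3/2}q^{-u/2},\qquad\Tr\Gamma_u\le N^{1/2}q^{(u+1)/2}w_u .$$
In particular $\|\sum_{u<0}\Gamma_u\|_2\le\sum_{u<0}\Tr\Gamma_u\le N^{1/2}$. Also $\Tr\Gamma_u\Gamma_{u'}\le N^2q^{(u'+1-u)/2}w_{u'}$. Summing this over $u\ge u'+2$ shows that the ordered pairs with $|u-u'|\ge2$ contribute at most $2N^2/(\sqrt q-1)\le4N^2/\sqrt q$. For the other pairs we use $2\Tr\Gamma_u\Gamma_{u'}\le\|\Gamma_u\|_2^2+\|\Gamma_{u'}\|_2^2$. Altogether,
$$\|\Gamma\|_2^2\le2N+6\sum_{u\ge0}\|\Gamma_u\|_2^2+\frac{8N^2}{\sqrt q}.$$

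\medskip\noindent\textbf{Averaging over the messages:} By \eqref{e:three} and Minkowski's inequality,
$$\frac1M\sum_m\|\Gamma_u\|_2^2\le\frac1M\sum_m\Big(\sum_{c:u(c)=u}\sqrt{v_cp_m(c)}\Big)^2\le\Big(\sum_{c:u(c)=u}\sqrt{v_cp(c)}\Big)^2\le S_u^2 .$$
Apply Fact \ref{f:coll} for each value of the $W_\ell$ and average, using the convexity of $P\mapsto P^2$. Since $\Tr\sigma=2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
For the first part, take $q=4T^2$, $L=(T-1)h$ and $n_s=\lfloor Th/(s+h)\rfloor$. Then
$$N\ge\frac{Th}2\sum_{j=h}^{Th}\frac1j\ge\frac{Th\ln T}2,\qquad N\ge T,\qquad q^L\le|A|\le2Tq^L\le q^{L+1}.$$
As $L+1\le Th$ and $h\ge4$, the Schmidt rank is at most $q^{L+1+h/2}\le q^{L+h-1}$. Eigenvalues with $t\le-h$ are at most $q^{-L-h}$, so their total weight is at most $1/q$. By the triangle inequality, they contribute at most $N/\sqrt q$ to the Euclidean norm of $(S_u)_{u\ge0}$.

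For the other eigenvalues put $i=t+h-1\ge0$. Their coefficient in $S_u$ is $n_{t+u}\le Th/(i+u+1)$. Since $\sum_t\mu_t=1$, Fact \ref{f:hilb} gives
$$\Big(\sum_{u\ge0}S_u^2\Big)^{1/2}\le\pi Th+\frac N{2T}\le\Big(2\pi+\frac1{2e}\Big)\frac N{\ln T}.$$
Using $\ln^2T\le4T/e^2$, Lemma \ref{l:spread} now yields
$$MP^2\le\Big(12\big(2\pi+\tfrac1{2e}\big)^2+\tfrac{56}{e^2}\Big)\frac{N^2}{\ln^2T}\le\frac{512\,N^2}{\ln^2T}.$$

For the second part, take $L=N-1$, $q=N^2$ and all $n_s=1$. A maximally entangled state has $\mu_t=1$ for a single $t$, so $\sum_uS_u^2\le N$. Lemma \ref{l:spread} gives $MP^2\le34N$.
\end{proof}

\begin{corollary}
Fix $\eps\ge0$ and $\delta>0$ with $\eps+\delta<1$. The loss of a class of codes is $\max\cR^\eps(\cN)$ minus its best rate at error $\eps+\delta$. For $0<\gamma\le\frac1{12}$, the worst-case loss over channels with Schmidt rank at most $288\,\delta^{-2}|A|^{1+\gamma}$ is
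$$2\log\log\tfrac1\gamma\pm O_{\eps,\delta}(1).$$
With Schmidt rank at most $576\,\delta^{-2}|A|$, the loss is at most $2\log\log\log|A|+O_\delta(1)$ for large $|A|$. This is attained up to $O_{\eps,\delta}(1)$ for infinitely many $|A|$.
\end{corollary}
\begin{proof}
The upper bounds are Theorem \ref{t:ach}, with $\gamma=1/\log|A|$ in the second case. For the first lower bound, use Theorem \ref{t:low} with $T=\lfloor1/(4\gamma)\rfloor$ and $h$ large. For the second, take $h=4$ and $T$ large, so that $|A|^{1/(2T)}\ge4T^2\ge576\,\delta^{-2}$.
\end{proof}

\section{Networks with no computable bound}

Both results of this section start from a known consequence of Facts \ref{f:mip} and \ref{f:rep}. We include the standard oracularization argument.

\begin{lemma}\label{l:game}
Given a Turing machine and a rational $\eta>0$, one can compute a projection game with rational question distribution. It has a perfect finite dimensional strategy if the machine halts, and value at most $\eta$ otherwise.
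\end{lemma}
\begin{proof}
Take the game of Fact \ref{f:mip}. We may assume that each possible question pair has a winning answer pair. Otherwise the machine does not halt, and we substitute a fixed game of value at most $\frac12$ with this property.

In a new game, the first player receives both questions $(x,y)$ and names a winning pair $(a,b)$. The second player is asked for one of the two answers, chosen at random, is given the corresponding question, and must agree. If the machine halts, the consistent and commuting strategy wins this game with certainty.

Suppose that a projective strategy with state $\ket\theta$ loses the new game with probability $e$. Let $A^{xy}_a,\bar A^{xy}_b$ be the two marginal measurements of the first player, and let $B^x_a,\bar B^y_b$ be the measurements of the second. Draw $y'$ conditionally on $x$, and consider the vectors
$$A^{xy}_a\bar A^{xy}_b\ket\theta,\qquad A^{xy}_a\bar B^y_b\ket\theta,\qquad\bar B^y_bB^x_a\ket\theta,\qquad\bar B^y_bA^{xy'}_a\ket\theta .$$
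The squared distance between consecutive vectors, summed over $(a,b)$, is twice a probability of disagreement. Its average is therefore at most $4e$. The first vector vanishes on losing pairs. The last describes a strategy for the original game, which thus loses with probability at most $36e$. So $e\ge\frac1{72}$ if the machine does not halt. Fact \ref{f:rep} completes the proof.
\end{proof}

From now on, $\mu(x,y)$ is the question distribution of this projection game. When the first player answers $a$, the second must answer $b(x,y,a)$.

\subsection{Channel with state}

The channel has a random state $x$, which Alice learns and Bob does not. This is the special case of the model of \cite{AJW} in which Alice and the channel share $\sum_x\sqrt{\mu(x)}\ket x\ket x$ and the channel measures its half.

\begin{definition}
An entanglement assisted code consists of a state shared by Alice and Bob, an encoding operation that depends on the message and on $x$, and a decoding measurement on the output and Bob's share.
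\end{definition}

\begin{theorem}\label{t:state}
Given a Turing machine, an integer $r\ge1$ and a rational $\delta\in(0,1)$, one can compute a classical channel with state, with rational probabilities, such that:
\begin{itemize}
\item If the machine halts, there is a code with rate $r$ and zero error.
\item Otherwise, every code with $M$ messages succeeds with probability at most $\frac1M+\delta$.
\end{itemize}
\end{theorem}

Choose $\eta$ in Lemma \ref{l:game} with $2^r\sqrt\eta\le\delta/4$. Define a channel $\mathcal W$ with state $x\sim\mu$ and input $(a,w)$, where $w\in\{0,1\}^r$. It draws $y\sim\mu(\cdot|x)$ and a uniformly random function $g$ from the second player's answers to $\{0,1\}^r$. Its output is
$$\big(y,\ g,\ w\oplus g(b(x,y,a))\big).$$
Let $\zeta$ be the output distribution in which $y\sim\mu$ and the other two entries are independent and uniform.

\begin{lemma}\label{l:mask}
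Suppose that the game has value at most $\eta$. Let $\sigma_{x,a,w}\succeq0$ be the subnormalized state of a register $F$ jointly with channel state $x$ and input $(a,w)$. Assume that $\sum_{a,w}\sigma_{x,a,w}\preceq\mu(x)\tau$ for all $x$. Then a test $0\preceq D\preceq\id$ on $F$ and the output of $\mathcal W$ accepts with probability at most
$$\Tr D(\zeta\otimes\tau)+\tfrac\delta4\Tr\tau .$$
\end{lemma}
\begin{proof}
Let the first player hold a purification of $\tau/\Tr\tau$. On question $x$ she has a measurement whose outcome $a$ leaves at least $\sum_w\sigma_{x,a,w}/(\mu(x)\Tr\tau)$ on $F$. So the probability of guessing $b=b(x,y,a)$ from $y$ and $F$ is at most $\eta\Tr\tau$. Revealing $w$ increases it by a factor of at most $2^r$.

By Fact \ref{f:hash}, replacing $g(b)$ with an independent uniform string changes the joint state with $(g,y,w,F)$ by at most $2^r\sqrt\eta\,\Tr\tau$ in the norm $\|\cdot\|_1$. After the replacement, the last two output entries are uniform and independent of $(y,F)$. Finally, the state of $F$ jointly with $y$ is $\sum_{x,a,w}\mu(y|x)\sigma_{x,a,w}\preceq\mu(y)\tau$.
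\end{proof}

\begin{proof}[Proof of Theorem \ref{t:state}]
If the machine halts, Alice obtains $a$ from the perfect strategy and takes $w$ to be her message. Bob obtains $b$ from the same strategy and removes $g(b)$.

Otherwise, let $\theta$ be the state of Bob's share and $\{D_m\}$ his decoder. For every message, Lemma \ref{l:mask} applies with $\tau=\theta$. The claim follows because $\sum_m\Tr D_m(\zeta\otimes\theta)=1$.
\end{proof}

\subsection{Broadcast channel}

Alice sends independent uniform messages $m_1\in[M_1]$ to Bob and $m_2\in[M_2]$ to Charlie, with $R_i=\log M_i$.

\begin{definition}
An entanglement assisted code consists of a state shared by Alice and Bob, a state shared by Alice and Charlie, an encoding operation that depends on $(m_1,m_2)$, and a decoding measurement for each receiver. It succeeds if both receivers are correct.
\end{definition}

\begin{theorem}\label{t:bc}
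Given a Turing machine, integers $r,T\ge1$ and a rational $\delta\in(0,1)$, one can compute an integer $r_0\ge1$ and a classical broadcast channel, with rational probabilities, such that:
\begin{itemize}
\item If the machine halts, there is a code with rates $(r,Tr_0)$ and zero error.
\item Otherwise, every code with $R_2\ge r_0$ succeeds with probability at most $2^{-R_1}+\delta$. This holds even if the three parties share an arbitrary joint state.
\end{itemize}
\end{theorem}

In the second case the individual errors satisfy $\eps_1+\eps_2\ge1-2^{-R_1}-\delta$, so the result also covers the error criterion of \cite{AJW}. The difficulty in the proof is that Alice now chooses the whole input and could select easy questions. We prevent this by extracting the question from the string that she sends to Charlie.

\begin{proof}
Take $\eta$ and $\mathcal W$ as above. Choose $d$ and a map $\varphi$ on $[d]$ that sends the uniform distribution to $\mu(x)$. Choose $r_0$ with $2^{r_0}\ge4d^3/\delta^2$.

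\medskip\noindent\textbf{The channel:} An input $v$ consists of strings $z\in\{0,1\}^{Tr_0}$ and $w\in\{0,1\}^r$, and an answer $a_f$ for every function $f:\{0,1\}^{Tr_0}\to[d]$. Charlie receives $z$. The channel draws $f$ uniformly. Bob receives $f$ and the output of $\mathcal W$ with state $x=\varphi(f(z))$ and input $(a_f,w)$.

\medskip\noindent\textbf{Encoding and decoding:} Suppose that the machine halts. Alice and Bob share one copy of the state of the perfect strategy for each $f$. Alice sets $w=m_1$ and $z=m_2$. She obtains each $a_f$ by measuring copy $f$ with question $\varphi(f(z))$. Bob measures the copy named by his output with question $y$ and recovers $w$. Charlie reads $z$.

\medskip\noindent\textbf{Error analysis:} Suppose that the machine does not halt. Let $\theta_{FG}$ be the joint state of Bob's share $F$ and Charlie's share $G$. Fix $m_1$. For each $m_2$, the encoder produces input $v$ and leaves an operator $\theta^{m_2}_v\succeq0$ on $FG$, with $\sum_v\theta^{m_2}_v=\theta_{FG}$. Let $\{C^z_{m_2}\}$ be Charlie's measurement on receiving $z$. For an input $v$ containing $z$, define
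$$\sigma_v=\frac1{M_2}\sum_{m_2}\Tr_G[C^z_{m_2}\theta^{m_2}_v].$$
This is Bob's state jointly with the event that the input is $v$ and Charlie is correct. Let $\sigma_z$ be the sum of $\sigma_v$ over the inputs containing $z$, and let $\sigma=\sum_z\sigma_z$. Then
$$\sigma\preceq\theta_F,\qquad\sigma_z\preceq\frac1{M_2}\sum_{m_2}\Tr_G[C^z_{m_2}\theta_{FG}]=\frac{\theta_F}{M_2}.$$

For $j\in[d]$, put $\sigma^f_j=\sum_{z:f(z)=j}\sigma_z$. Define $\Xi_f=d\sum_j(\sigma^f_j-\sigma/d)_+$. By construction and by Fact \ref{f:hash},
$$\sigma^f_j\preceq\frac{\theta_F+\Xi_f}d,\qquad\E_f\Tr\Xi_f\le\sqrt{\frac{d^3}{M_2}}\le\frac\delta2 .$$
Fix $f$ and group the operators $\sigma_v$ according to $(\varphi(f(z)),a_f,w)$. The resulting operators satisfy the hypothesis of Lemma \ref{l:mask} with $\tau=\theta_F+\Xi_f$. If $\{D^f_{m_1}\}$ is Bob's measurement, we get
$$\Pr(\text{both correct}\mid m_1)\le\E_f\Tr D^f_{m_1}(\zeta\otimes\theta_F)+\frac\delta2+\frac\delta4\Big(1+\frac\delta2\Big).$$
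The first term averages to $1/M_1$ over $m_1$, and the other terms sum to less than $\delta$.
\end{proof}

Since $r$ and $T$ are arbitrary, an algorithm that approximates the one-shot rates within any fixed factor or additive constant would decide the halting problem. The same theorems rule out bounds on the entanglement.

\begin{corollary}
Let $\beta$ be a computable function of the channel. Fix integers $T\ge1$ and $r\ge r_1\ge1$, and a rational $\delta\in(0,1)$. There are an integer $r_0\ge1$ and a classical broadcast channel $\cN$ with a zero-error code of rates $(r,Tr_0)$, such that every code with rates $(r_1,r_0)$ and Schmidt ranks at most $\beta(\cN)$ succeeds with probability at most $2^{-r_1}+2\delta$. The same holds for channels with state, with rates $r$ and $r_1$.
\end{corollary}
\begin{proof}
For fixed rates and bounded Schmidt ranks, the optimal success probability is the maximum of a polynomial over a compact semialgebraic set. It is therefore computable to any accuracy. If the corollary failed, this number would exceed $2^{-r_1}+2\delta$ for the channel of every halting machine. It is at most $2^{-r_1}+\delta$ for every other machine, so halting would be decidable.
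\end{proof}

The codes in \cite[Theorems 4 and 6]{AJW} share one copy of a purification of the auxiliary register for each message. A computable bound on those registers would thus give a computable bound on the Schmidt rank. By the corollary, the formulas of \cite{AJW} cease to be near-optimal under any such restriction.

\subsection*{Conclusion}

Bounded registers suffice for near-optimal one-shot communication over the multiple access channel, and do not suffice for the channel with state or the broadcast channel. For one sender we have also found the worst-case trade-off between rate and Schmidt rank near $\log|A|$ ebits.

We have not optimized the dependence on $\delta$ in Theorem \ref{t:ach}, and its coefficient $k+1$ is proved optimal only for $k=1$. That theorem concerns the joint error, and we do not obtain a tight bound with a separate error for each sender. Nothing here gives a single letter formula for the quantum multiple access channel in the asymptotic setting.

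\end{document}
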